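# The game chromatic number of random graphs: proof of the Bohman–Frieze–Sudakov conjectures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bohman, Frieze and Sudakov conjectured that the game chromatic number of $G_{n,p}$ is asymptotically twice its chromatic number whenever $np\to\infty$ and $p$ is bounded away from $1$. This was known only for $p\ge n^{-o(1)}$. We prove the conjecture in full, with relative error $O(\log\log np/\log np)$. Our bounds also hold when $np$ is a large constant. We also prove their second conjecture, that the game chromatic number of the random bipartite graph has the same order of magnitude.

## 1. Introduction

Maker and Breaker alternately colour the vertices of a graph $G$ with colours from $[k]$, keeping the colouring proper. Maker starts, and she wins if all vertices get coloured. Breaker wins as soon as an uncoloured vertex has neighbours of all $k$ colours. The *game chromatic number* $\chi_g(G)$ is the least $k$ for which Maker has a winning strategy.

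Let $p\le 1-\eta$ for a fixed $\eta>0$, and put $d=np$ and $b=1/(1-p)$. Let $B_{n,p}$ be the random bipartite graph with $n$ vertices on each side. Bohman, Frieze and Sudakov [1, Section 5] conjectured that if $d\to\infty$, then with high probability (whp)
$$\chi_g(G_{n,p})=(1+o(1))\frac{n}{\log_b d}\qquad\text{and}\qquad \chi_g(B_{n,p})=\Theta\Big(\frac{n}{\log_b d}\Big).$$

The best previous results were the following.

- For $d\ge(\log n)^{K(\varepsilon)}$, Bohman, Frieze and Sudakov [1] placed $\chi_g(G_{n,p})$ between $(1-\varepsilon)n/\log_b d$ and $(2+\varepsilon)n/\log_b d$. For $B_{n,p}$ they proved the same upper bound, and the lower bound $n/(10\log n\log_b d)$.
- For sufficiently large $d\le n^{1/4}$, Frieze, Haber and Lavrov [5] placed $\chi_g(G_{n,p})$ between $(4/7-\varepsilon)d/\log d$ and $O(d/\log d)$.
- Keusch and Steger [7] proved the first conjecture for $p\ge n^{-o(1)}$.

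We prove both conjectures.

**Theorem 1.** *For every $\eta>0$ there are $C$ and $d_0$ such that, if $d_0/n\le p\le1-\eta$, then whp the following hold on $G_{n,p}$.*

*(a) Maker wins for every $k\ge n/(\log_b d-40\log_b\log d)$.*

*(b) Breaker wins for every $k\le n/(\log_b d+C\log_b\log d)$.*

By the theorems of Bollobás [2] and Łuczak [9], whp $\chi(G_{n,p})=(1+o(1))n/(2\log_b d)$ when $d\to\infty$. Hence whp $\chi_g(G_{n,p})=(2+o(1))\chi(G_{n,p})$ throughout this range.

**Theorem 2.** *For every $\eta>0$ there are $c>0$ and $d_0$ such that, if $d_0/n\le p\le1-\eta$, then whp the following hold on $B_{n,p}$.*

*(a) Maker wins for every $k\ge n/(\log_b d-40\log_b\log d)$.*

*(b) Breaker wins for every $k\le cn/\log_b d$.*

The main new idea is on Maker's side. Earlier strategies measure the danger at a vertex by its number of available colours. We measure the danger to a *set* of vertices by the number of further moves needed to make all of them uncolourable. This gives a criterion for Maker to win on an arbitrary graph (Theorem 6), which we verify for random graphs in Section 3. Sections 4 and 5 prove the lower bounds.

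### Notation and tools

Logarithms without a base are natural. Put
$$D=\log d,\qquad \lambda=\log b,\qquad \mu(x)=n(1-p)^x=ne^{-\lambda x}.$$
Thus $\log_b d=D/\lambda$. We have $p\le\lambda\le p/\eta$, $e^{-\lambda}\ge\eta$ and $D/\lambda\ge\eta\log n$. Implicit constants depend only on $\eta$, and $d_0$ is always sufficiently large.

An $n$-set has at most $(en/x)^x$ subsets of size at most $x\le n$. This bound is at most $e^{2Dx}$ when $x\ge1/\lambda$. Also, $\mu(x)\ge D/\lambda$ implies $x\le D/\lambda$. In particular,
$$\text{at most } e^{2D^2/\lambda}\text{ subsets } X \text{ of an } n\text{-set satisfy }\mu(|X|)\ge D/\lambda. \tag{1}$$

For a binomial variable $\xi$ we use the Chernoff bounds $\Pr(\xi\le(1-\delta)\mathbb E\xi)\le e^{-\delta^2\mathbb E\xi/2}$ and, for $x\ge7\mathbb E\xi$, $\Pr(\xi\ge x)\le e^{-x}$.

We also use Finner's inequality [4] (see also [6]). If each event $E_j$ is determined by a subfamily of a family of independent variables, and each variable is used by at most $r$ events, then
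$$\Pr\Big(\bigcap_j E_j\Big)\le\prod_j\Pr(E_j)^{1/r}\le\exp\Big(-\frac1r\sum_j(1-\Pr(E_j))\Big).\tag{2}$$

## 2. A criterion for Maker to win

In this section $G=(V,E)$ is any graph and $k$ is fixed.

A *move* is any pair $(w,i)\in V\times[k]$, legal or not. The *support* of a set $M$ of moves is the set of vertices occurring in it. Its *multiplicity* is the largest number of its moves that share a vertex. We say that $M$ *kills* $v$ if, for every colour $i$, it contains $(w,i)$ for some neighbour $w$ of $v$. A *position* is a proper partial colouring, viewed as a set of moves.

Let $\rho,r,m$ be positive integers. A *$(\rho,r,m)$-threat* in a position $P$ is a pair $(S,M)$ such that:

- $S$ is a set of uncoloured vertices with $1\le|S|\le m$;
- $M$ is a set of at most $\rho|S|$ moves, with uncoloured support and multiplicity at most $r$;
- $P\cup M$ kills every vertex of $S$.

The position is *$(\rho,r,m)$-safe* if it has no such threat. In a safe position no uncoloured vertex is killed.

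A *round* is a move of Maker followed by a move of Breaker. Suppose that at the start of each round an arbitrary *adviser* names an uncoloured vertex. Maker *obeys* if she colours that vertex. She can *hold* a position for $m$ rounds if, starting there, she can guarantee the following for $m$ rounds, or until all vertices are coloured:

- **(H1)** no uncoloured vertex is killed;
- **(H2)** for every $t\le m$, she disobeys in at most $t/2$ of the first $t$ rounds.

Call $(\rho,r,m)$ *good* if every $(\rho,r,m)$-safe position can be held for $m$ rounds. Increasing $\rho$ or $r$ preserves goodness.

### 2.1 Holding for a short time

The first lemma is what allows constant average degree. Its proof combines a tight-set argument in the style of Feldman, Friedman and Pippenger [3] with Kierstead's activation idea [8].

**Lemma 3.** *The triple $(30,1,m)$ is good if $m=1$, or if every set of $x\le20m$ vertices spans at most $3x/2$ edges.*

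*Proof.* Starting from a $(30,1,m)$-safe position, (H1) holds as long as no uncoloured vertex gets more than $30$ newly coloured neighbours. This settles the case $m=1$, so assume the sparsity condition.

Write $d_T(w)=|N(w)\cap T|$. We first show that
$$\sum_{w\in V}(d_T(w)-1)^+\le12|T|\qquad\text{whenever }|T|\le4m.\tag{3}$$
Let $Y$ be the set of $w\notin T$ with $d_T(w)\ge2$. Then $|Y|\le3|T|$, since otherwise some $4|T|+1$ vertices would span at least $6|T|+2$ edges. The sum in (3) is therefore at most $2e(T\cup Y)\le12|T|$.

*An online assignment.* Suppose that up to $4m$ distinct vertices are presented one at a time. We *process* each presented vertex $w$ by either assigning it to a neighbour $\phi(w)$ or leaving it unassigned. Let $X$ be the set of processed vertices. Let $\mathrm{load}(v)$ be the number of processed neighbours of $v$ that are not assigned to $v$. We maintain the invariant
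$$f(T):=\sum_{v\in T}\mathrm{load}(v)+\sum_{w\notin X}(d_T(w)-1)^+-21|T|\le0\qquad\text{for all }|T|\le4m.$$
It holds initially by (3).

Call $T$ *tight* if $|T|\le4m$ and $f(T)=0$. By (3), a tight set satisfies
$$9|T|\le\sum_{v\in T}\mathrm{load}(v)\le2e(T\cup X)\le3(|T|+|X|),$$
so $|T|\le|X|/2\le2m$. Every term of $f$ is supermodular in $T$. Hence, for tight $T$ and $T'$,
$$0=f(T)+f(T')\le f(T\cup T')+f(T\cap T')\le0.$$
Thus $T\cup T'$ and $T\cap T'$ are tight. Moreover, if $w\notin X$ has neighbours in both $T$ and $T'$, then it has one in $T\cap T'$. Otherwise its term would make the first inequality strict.

When $w$ is presented, leave it unassigned if no tight set meets $N(w)$. Otherwise, by the above, some neighbour of $w$ lies in every tight set that meets $N(w)$. Let $\phi(w)$ be such a neighbour.

Processing $w$ increases $f(T)$ by $1$ if $T$ meets $N(w)$ and $w$ is not assigned into $T$. In all other cases $f(T)$ is unchanged. So the invariant persists, and tight sets stay tight. Since $\phi(X)$ lies in the union of the tight sets, which is tight, we always have
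$$\mathrm{load}(v)\le21\ \text{ for all }v,\qquad|\phi(X)|\le|X|/2.\tag{4}$$

*Activation.* To *activate* $w$, do nothing if $w\in X$. Otherwise process $w$, and then activate $\phi(w)$ if it is defined. We refer to one such chain as a *call*.

During the first $j\le2m$ calls we have $|X|\le2j$. Indeed, just before a vertex is processed, (4) and induction give $|X|+1\le j+|\phi(X)|\le2j$. So the limit of $4m$ processed vertices is respected.

Say that $v$ has $|\phi^{-1}(v)|$ *tokens*. Between calls, every vertex with a token is processed. A call gives at most one token in total to previously processed vertices, and at most two tokens to any other vertex. Hence it raises at most one vertex to eight tokens.

*The strategy.* In each round but the first, Maker begins by activating the vertex Breaker has just coloured. Next, if no uncoloured vertex has eight tokens, she activates the adviser's vertex. Finally, if an uncoloured vertex has eight tokens she colours it, and otherwise she obeys.

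After her move, all newly coloured vertices are processed, and every uncoloured vertex has at most seven tokens. By (4), an uncoloured vertex then has at most $28$ newly coloured neighbours, and at most $29$ after Breaker's reply. This proves (H1). At most $4t$ tokens are issued in the first $t$ rounds, and each disobedience uses up eight. This proves (H2). ∎

### 2.2 Doubling the time

Suppose that $(\rho,r,m)$ is good and that the position $P_0$ is $(\rho,r,m)$-safe. We define the *flagging strategy* from $P_0$.

Maker keeps a set $F$ of vertices and a set $M$ of moves, both initially empty. Let $H$ be the set of vertices that occur in at least $\rho+2$ moves of $M$. At the start of each round she repeats the following *update* for as long as possible:

> Find a $(\rho+2,r,m)$-threat $(S,M')$ in the current position such that $S$ avoids $F$ and the support of $M'$ avoids $H$. Add $S$ to $F$ and $M'$ to $M$.

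The sets $F,M,H$ only grow. If $P$ is the current position, then $P\cup M$ kills every vertex of $F$. Moreover,
$$|M|\le(\rho+2)|F|,\qquad|H|\le|F|,\qquad M\text{ has multiplicity at most }r+\rho+1.\tag{5}$$

A round is *quiet* if all of $F\cup H$ is coloured when the updates are complete. Otherwise it is an *emergency*. In a quiet round Maker colours any vertex; if she has an adviser, she obeys. At the start of each run of consecutive emergencies she begins a fresh holding strategy. During the run she acts as the adviser for that strategy, naming uncoloured vertices of $F\cup H$.

**Lemma 4.** *As long as $|F|\le m/4$, the flagging strategy can be carried out and no uncoloured vertex is killed. Moreover, the number of emergencies so far, including the current round, is at most $4|F|$.*

*Proof.* In a quiet round every threat avoids $F\cup H$, because these vertices are coloured. As no update is possible, the position is $(\rho+2,r,m)$-safe. After one or two further moves it is still $(\rho,r,m)$-safe, since adding those moves to a new threat would give an old one. So quiet rounds kill no uncoloured vertex, and each run of emergencies starts in a position that can be held for $m$ rounds.

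Now consider an emergency preceded by $j$ emergencies in total. By induction and (H2), Maker has already coloured at least $j/2$ vertices of $F\cup H$. Another vertex of this set is uncoloured. Thus $j/2+1\le2|F|$, so $j+1\le4|F|\le m$. The current run therefore has at most $m$ rounds so far, and its holding strategy still applies. ∎

**Lemma 5.** *If $(\rho,r,m)$ is good, then so is $(\rho+18,\ r+\rho+2,\ 2m)$.*

*Proof.* Let $P_0$ be $(\rho+18,r+\rho+2,2m)$-safe, and use the flagging strategy. We claim that $|F|<t/8$ throughout round $t\le2m$.

Consider an update in round $t$, in position $P$. By induction $|F|\le m/4$ before the update, so $1\le|F|\le2m$ after it. Put $M^*=M\cup(P\setminus P_0)$. This set has multiplicity at most $r+\rho+2$. Its support and $F$ are both uncoloured in $P_0$, and $P_0\cup M^*$ kills $F$. Since $P_0$ is safe,
$$(\rho+18)|F|<|M^*|\le(\rho+2)|F|+2t.$$
This proves the claim.

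In particular $|F|\le m/4$ for $2m$ rounds, so Lemma 4 gives (H1). Maker disobeys only in emergencies, and there are at most $4|F|\le t/2$ of these in the first $t$ rounds. This gives (H2). ∎

**Theorem 6.** *Let $m_0\ge1$ and $J\ge0$ be integers. Put $m=2^Jm_0$, $\rho=30+18J$ and $r=1+J(\rho+2)$. Maker wins on $G$ with $k$ colours if the following hold.*

*(i) Either $m_0=1$, or every set of $x\le20m_0$ vertices spans at most $3x/2$ edges.*

*(ii) The empty position is $(\rho,r,m)$-safe.*

*(iii) For every position $P$ and every set $M$ of at most $2(\rho+2)m$ moves with multiplicity at most $r+\rho+1$, the set $P\cup M$ kills at most $m/4$ vertices.*

*Proof.* By Lemma 3 and $J$ applications of Lemma 5, the triple $(\rho,r,m)$ is good. Maker uses the flagging strategy from the empty position. If an update made $|F|$ exceed $m/4$ for the first time, we would have $|F|\le2m$, and (5) would contradict (iii). So Lemma 4 applies for the whole game. ∎

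## 3. Proof of Theorems 1(a) and 2(a)

Let $G$ be $G_{n,p}$ or $B_{n,p}$.

**Lemma 7.** *Let $3/2\le\theta\le d/D$. Whp every nonempty set of $x\le(\theta/2d)^6n$ vertices of $G$ spans fewer than $\theta x$ edges.*

*Proof.* Put $y=x/n$, so that $edy/(2\theta)\le y^{5/6}$. The expected number of offending $x$-sets is at most
$$\Big(\frac{2e}{y}\Big)^x\Big(\frac{edy}{2\theta}\Big)^{\theta x}\le(2ey^{1/4})^x.$$
This is at most $2^{-x}$, and it tends to $0$ for each fixed $x$. So the sum over $x$ is $o(1)$. ∎

We apply Theorem 6 with $m_0=\max(1,\lfloor n/d^7\rfloor)$ and the least $J$ for which $m=2^Jm_0\ge n/D^{32}$. Then
$$m\le2n/D^{32},\qquad J=O(D),\qquad\rho=O(D),\qquad r=O(D^2).$$
Conditions (ii) and (iii) persist when $k$ increases, because moves in the extra colours can be discarded. So we may take $k=\lceil\lambda n/(D-40\log D)\rceil$, which lies between $d/D$ and $d$.

*Condition (i)* follows from Lemma 7 with $\theta=3/2$.

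*Condition (ii).* Suppose that $(S,M)$ is a threat in the empty position. Let $Q$ be the union of $S$ and the support of $M$. Then $|Q|\le(\rho+1)|S|=O(n/D^{31})$. Each vertex of $S$ has at least $k/r$ neighbours in $Q$, so
$$e(Q)\ge k|S|/(2r)=\Omega(d/D^4)\,|Q|.$$
Whp this is impossible, by Lemma 7 with $\theta=d/D^5$.

*Condition (iii).* The set $M^*=P\cup M$ has multiplicity at most $r'=r+\rho+2=O(D^2)$. It has at most $(1+1/D)n$ moves; in the bipartite case, it has at most this many on each side. Fix any set $M^*$ of moves with these two properties, and any set $S$ of more than $m/4$ vertices.

For $v\in S$ and $i\in[k]$, let $E_{v,i}$ be the event that $(w,i)\in M^*$ for some neighbour $w$ of $v$. By convexity, as in [1],
$$\sum_{i=1}^k(1-\Pr(E_{v,i}))\ge k\exp\Big(-\frac{\lambda(1+1/D)n}{k}\Big)\ge\frac dD\,e^{-D-1+40\log D}=\frac{D^{39}}e.$$
Each potential edge is used by at most $2r'$ of the events $E_{v,i}$. By (2), the probability that $M^*$ kills all of $S$ is at most
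$$\exp\big(-|S|D^{39}/(2er')\big)=\exp(-\Omega(nD^5)).$$
There are only $e^{O(nD)}$ choices of $(M^*,S)$. So (iii) holds whp, and Maker wins. ∎

## 4. Proof of Theorem 1(b)

We streamline the elimination strategy of [1] so that all losses are powers of $\log d$. Let $\Gamma(X)$ be the set of vertices outside $X$ with no neighbour in $X$. Put
$$a=12/\eta+10,\qquad t=\lceil6\log D/p\rceil,\qquad h=\lceil8a\log D/p\rceil.$$
Let $\ell$ be the least integer with $\mu(\ell)\le D^a/\lambda$, and let $\ell'=\ell+2t$. Then $\mu(\ell')\ge\eta^3D^{10}/\lambda\ge D^9/\lambda$, and so $\ell'\le D/\lambda$.

**Lemma 8.** *Whp $G_{n,p}$ has the following properties.*

*(a) For every $\ell$-set $X$ there is a set $W(X)\subseteq\Gamma(X)$ of size at most $D^3/\lambda$ such that $\Gamma(X)\setminus W(X)$ contains no independent $h$-set.*

*(b) Let $X$ be an $\ell$-set, and let $W$ be disjoint from $X$ with $h\le|W|\le D^3/\lambda$. Then at most $D^5/\lambda$ vertices of $\Gamma(X)\setminus W$ have fewer than $p|W|/2$ neighbours in $W$.*

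*(c) Let $|U|\ge n/D$. Every family of disjoint $\ell'$-sets $X$ that avoid $U$ and satisfy $|\Gamma(X)\cap U|\le2D^5/\lambda$ has fewer than $\lambda n/D^6$ members.*

*Proof.* (a) For fixed $X$, the probability that $\Gamma(X)$ contains $q$ disjoint independent $h$-sets is at most
$$\Big(\binom nh e^{-\lambda\ell h-\lambda\binom h2}\Big)^q\le\Big(\frac{e\mu(\ell)}h e^{-\lambda(h-1)/2}\Big)^{qh}\le e^{-qh}.$$
By (1), whp this happens for no $X$ when $q=\lceil D^3/(\lambda h)\rceil$. Let $W(X)$ be the union of a maximal family of disjoint independent $h$-sets in $\Gamma(X)$.

(b) The number of such vertices is binomial with mean at most $\mu(\ell)e^{-ph/8}\le1/\lambda$. It exceeds $D^5/\lambda$ with probability at most $e^{-D^5/\lambda}$. There are at most $e^{4D^4/\lambda}$ pairs $(X,W)$.

(c) For fixed $U$ and fixed disjoint sets $X$, the variables $|\Gamma(X)\cap U|$ are independent binomials with means at least $D^8/\lambda$. With $q=\lceil\lambda n/D^6\rceil$, the failure probability is at most $2^n\exp(q(2D^2-D^8/8)/\lambda)=o(1)$. ∎

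Let $C_i$ be the class of colour $i$. Once $|C_i|\ge\ell$, let $X_i$ consist of its first $\ell$ vertices. Let $W_i$ be the set of vertices of $W(X_i)$ at which colour $i$ can currently be played. This set only shrinks.

Breaker plays the colour Maker has just used if it is legal somewhere, and otherwise any legal colour. Whenever he plays a colour $i$ for which $W_i$ is defined, he chooses a legal vertex with the most neighbours in $W_i$.

Suppose that Maker wins. Consider the moment when the set $U$ of uncoloured vertices has size $\lceil n/D\rceil$. If $|C_i|\ge\ell'$, let $X_i'$ consist of the first $\ell'$ vertices of $C_i$, and call $i$ *exceptional* if $|\Gamma(X_i')\cap U|\le2D^5/\lambda$. By (c), fewer than $\lambda n/D^6$ colours are exceptional. By (a), each of them has at most $\ell+D^3/\lambda+h\le2D^3/\lambda$ vertices.

Now let $i$ be a non-exceptional colour with $|C_i|\ge\ell'$. While $|C_i|$ grew from $\ell$ to $\ell'$, colour $i$ was legal at more than $2D^5/\lambda$ vertices of $\Gamma(X_i)$. Hence Breaker made at least $t$ of these $2t$ moves. By (b), each of his moves multiplied $|W_i|$ by at most $1-p/2$, unless $|W_i|<h$ already.

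Since $(1-p/2)^tD^3/\lambda\le h$, we had $|W_i|\le h$ when $|C_i|$ reached $\ell'$. All later vertices of $C_i$ lie in that set $W_i$ or in $\Gamma(X_i)\setminus W(X_i)$. By (a), $|C_i|\le\ell'+2h$.

Summing over all colours gives
$$n-\lceil n/D\rceil\le k(\ell'+2h)+\frac{2n}{D^3}\le k\,\frac{D+O(\log D)}\lambda+\frac{2n}{D^3}.$$
Hence $k>\lambda n/(D+C\log D)$ for a suitable $C=C(\eta)$. ∎

## 5. Proof of Theorem 2(b)

Let $L$ and $R$ be the sides of $B_{n,p}$. Split $R$ into fixed parts $R_1,R_2$ whose sizes differ by at most one. For a subset $X$ of one side, $\Gamma(X)$ now denotes the set of vertices on the other side with no neighbour in $X$. Let $k\le c\lambda n/D$, where $c$ is small. The graph properties used below do not depend on $k$.

As in [1], Breaker answers Maker's moves in $L$ with moves of the same colour in $R$. As in [5], he randomizes. The game is finite and has perfect information, so it suffices to win with positive probability against each deterministic strategy of Maker.

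The difficulty is that a union bound over colour classes $X$ controls $|\Gamma(X)|$ only down to about $D^2/\lambda$, whereas Breaker must keep playing down to $D/\lambda$. Lemma 9 bridges this gap.

Let $\ell$ and $\ell^*$ be the largest integers with $\mu(\ell)\ge D^{20}/\lambda$ and $\mu(\ell^*)\ge D/\lambda$, respectively. In this section put
$$t=\frac{20\log D}\lambda,\qquad h=\frac{\log D}{4\lambda},\qquad\zeta=D^{-1/2}.$$
Then $\ell^*\le D/\lambda$ and $\ell^*-\ell\le t$.

### 5.1 Breaker's strategy

Breaker plays only in $R$. Let $X_i$ be the set of vertices of $L$ coloured $i$, let $Y_i$ be the set of vertices that Breaker has coloured $i$, and let $Z$ be the set of all coloured vertices of $R$. The *pool* of colour $i$ is $(\Gamma(X_i)\cap R_j)\setminus Z$, where $j=1$ if $|Y_i|<\ell$ and $j=2$ otherwise.

All colours are initially *active*. On each turn Breaker does the following.

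1. He permanently deactivates every active colour $i$ that is *finished*, meaning $|Y_i|=\ell^*$, or else *stuck*, meaning that its pool has fewer than $\mu(|X_i|)/100$ vertices. From then on we do not update $X_i$ and $Y_i$.
2. If Maker has just played in $L$ with a colour that is still active, he *answers* in that colour. Otherwise he makes a *free move*, in an active colour that has had the fewest free moves.
3. Having chosen the colour $i$, he ranks its pool by number of neighbours in $\Gamma(Y_i)$. He colours a uniformly random vertex from the top half, rounded up.

We always have $|X_i|\le|Y_i|+1$. Unless Breaker wins earlier, all colours are inactive after at most $k\ell^*\le cn$ of his moves. At most $3cn$ vertices are coloured by then. It suffices to show that, with positive probability, the final sets satisfy
$$\sum_i|\Gamma(Y_i)|<n.\tag{6}$$
Indeed, some vertex of $L$ then has neighbours of every colour.

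### 5.2 Breaker's moves are efficient

Whp, all $A\subseteq L$ and $B\subseteq R$ with $x=\min(|A|,|B|)\ge1/\lambda$ satisfy
$$e(A,B)\ge\big(1-4\sqrt{D/(px)}\big)\,p|A||B|.\tag{7}$$
To see this, note that a fixed pair fails with probability at most $e^{-4D(|A|+|B|)}$, and that there are at most $e^{2D(|A|+|B|)}$ pairs of given sizes.

Suppose that Breaker plays colour $i$ when $|Y_i|=y$ and $|\Gamma(Y_i)|\ge\mu(y+1)$. The bottom half of the pool has at least $\mu(y+1)/300$ vertices. Apply (7) to this half and $\Gamma(Y_i)$. It follows that his move multiplies $|\Gamma(Y_i)|$ by at most $1-p+p\delta_y$, where
$$\delta_y=4\sqrt{300D/(p\mu(y+1))}=O\big(e^{-\lambda(\ell^*-y)/2}\big).$$
By induction, $|\Gamma(Y_i)|\le\mu(|Y_i|)\prod_{y<|Y_i|}(1+p\delta_y/\eta)$; the induction step is trivial when $|\Gamma(Y_i)|<\mu(y+1)$. Since $\sum_{y<\ell^*}p\delta_y=O(1)$, there is a constant $K=K(\eta)$ such that always
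$$|\Gamma(Y_i)|\le K\mu(|Y_i|).\tag{8}$$

Thus the finished colours contribute $O(cn)$ to (6). For a stuck colour put $\mu_i=\mu(|X_i|)$. Then $\mu_i\ge D/\lambda$, and the colour contributes at most $K\mu_i/\eta$. It remains to show the following: for any fixed $\varepsilon>0$, if $c$ is small and $d_0$ is large, then with positive probability
$$\sum_{i\text{ stuck}}\mu_i\le2\varepsilon n.\tag{9}$$

### 5.3 Colours that get stuck early

Call a stuck colour *early* if $\mu_i\ge D^3/\lambda$, and *late* otherwise.

Fix a set $Z\subseteq R$ with $|Z|\le3cn$. Also fix disjoint sets $X_1,\dots,X_q\subseteq L$ with $\mu_i=\mu(|X_i|)\ge D^3/\lambda$, and indices $j_i\in\{1,2\}$. The variables $|(\Gamma(X_i)\cap R_{j_i})\setminus Z|$ are independent binomials with means at least $\mu_i/3$. The probability that each is below $\mu_i/100$ is at most $\exp(-\sum\mu_i/24)$.

By (1), the probability that this happens for some choice with $\sum\mu_i>\varepsilon n$ is at most
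$$\Big(\frac e{3c}\Big)^{3cn}e^{-\varepsilon n/48}\sum_{q\ge1}\Big(2e^{2D^2/\lambda-D^3/(48\lambda)}\Big)^q.$$
This is $o(1)$ if $c$ is small in terms of $\varepsilon$. Applying the result to the final set $Z$, we see that early colours contribute at most $\varepsilon n$ to (9).

### 5.4 Colours that get stuck late

Once Breaker has made at least $\zeta n$ free moves, every active colour has had at least $\zeta n/k-1\ge\sqrt D/\lambda-1$ of them. Such a colour satisfies $|X_i|\le\ell^*-\sqrt D/\lambda+2$, and hence $\mu(|X_i|)\ge D^3/\lambda$. So all late colours get stuck before that time.

Let $Z^*$ be the set of coloured vertices of $R_2$ when the last late colour gets stuck. Each of Maker's moves in $R$, except possibly the latest, has been followed by a free move. Breaker has played at most $kt$ times in $R_2$. The pool of a late colour lies in $R_2$ when it gets stuck. Therefore
$$|Z^*|\le2\zeta n,\qquad|(\Gamma(X_i)\cap R_2)\setminus Z^*|<\mu_i/100\quad\text{for every late }i.\tag{10}$$

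A *level* is a number $\sigma=2^jD/\lambda<D^3/\lambda$, where $j\ge0$ is an integer. There are $O(\log D)$ levels. For each level put
$$N=\Big\lceil\frac{nD^{1/4}}{\lambda\sigma}\Big\rceil,\qquad\nu=\frac{N\sigma}n,\qquad r=\Big\lfloor\frac{\mu(\ell)}{\sigma D^{1/3}}\Big\rfloor.$$
Then
$$n/D^3\le N\le2n/D^{3/4},\qquad D^{1/4}\le\lambda\nu\le2D^{1/4},\qquad D^{16}\le r\le D^{20}.$$
Before exposing the graph, fix for each level at least $n/(3N)$ disjoint $N$-subsets of $R_2$, called its *blocks*. There are at most $D^4$ blocks over all levels.

A *test* is a triple $(\sigma,Q,Z')$, where $Q$ is a block of level $\sigma$, $Z'\subseteq Q$ and $|Z'|\le100\zeta N$. A set $X\subseteq L$ *fails* this test if
$$\sigma\le\mu(|X|)<2\sigma\qquad\text{and}\qquad|(\Gamma(X)\cap Q)\setminus Z'|\le\nu/4.$$

**Lemma 9.** *Whp the graph has the following property. Against any deterministic strategy of Maker, with probability $1-o(1)$, every test is failed by at most $2\lambda ND^{-1/3}$ of the final sets $X_i$.*

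We first deduce (9). Let $i$ be a late colour with $\sigma\le\mu_i<2\sigma$. By (10), at most $0.02n/N$ blocks $Q$ of level $\sigma$ have $|Z^*\cap Q|>100\zeta N$. Also by (10), at most $0.08n/N$ of them have $|(\Gamma(X_i)\cap Q)\setminus Z^*|>\nu/4$. So for at least half of these blocks, $(\sigma,Q,Z^*\cap Q)$ is a test that $X_i$ fails.

By Lemma 9 and double counting, there are at most $4\lambda ND^{-1/3}$ such colours. Their total contribution to (9) is at most $8\lambda N\sigma D^{-1/3}\le16nD^{-1/12}$. The sum over all levels is at most $\varepsilon n$. This proves (9), so it only remains to prove the lemma.

### 5.5 Proof of Lemma 9

We first show that three properties hold whp. Call an $\ell$-set $X\subseteq L$ *biased* for the test $(\sigma,Q,Z')$ if $|\Gamma(X)\cap Z'|\ge r\nu/4$.

**(P1)** *For every test, every family of disjoint biased sets has fewer than $\lambda n/D^{10}$ members.*

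The mean of $|\Gamma(X)\cap Z'|$ is at most $100\zeta N\mu(\ell)/n=O(D^{-1/6}r\nu)$. So $X$ is biased with probability at most $e^{-r\nu/4}\le e^{-D^{16}/\lambda}$. These events are independent for disjoint sets. There are at most $4^n$ tests, so (P1) follows from (1) and a union bound.

**(P2)** *Let $Q$ be a block of level $\sigma$. Let $X\subseteq L$ and $Y\subseteq R_1$ be $\ell$-sets with $|\Gamma(Y)|\le K\mu(\ell)$. Suppose that $T_1,\dots,T_r\subseteq\Gamma(Y)\setminus X$ satisfy $\sigma\le\mu(\ell+|T_j|)<2\sigma$ and have pairwise intersections of size at most $h$. Then*
$$\Big|Q\cap\bigcup_j\Gamma(X\cup T_j)\Big|\ge r\nu/2.$$

Expose the edges between $L$ and $R_1$, which determine all the sets $\Gamma(Y)$. Fix $Q,X,Y$ and the $T_j$. The vertices of $Q$ lie in the union independently. By the Bonferroni inequality, each does so with probability at least
$$\frac{r\sigma}n-\binom r2\Big(\frac{2\sigma}n\Big)^2\frac n{\mu(\ell)}e^{\lambda h}\ge\frac{r\sigma}n\big(1-2D^{-1/12}\big).$$
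So the conclusion fails with probability at most $e^{-r\nu/20}$.

Each $T_j$ has size at most $t$ and lies in a given set of size $O(D^{20}/\lambda)$. It therefore has at most $\exp(O(\log^2D/\lambda))\le e^{\nu/40}$ possible values. The total failure probability is at most $D^4e^{4D^2/\lambda}e^{-r\nu/40}=o(1)$.

**(P3)** *Let $X,T\subseteq L$ be disjoint, with $\mu(|X|)\ge D^{19}/\lambda$ and $h/2\le|T|\le t$. Then at most $7D^{-\eta/64}\mu(|X|)$ vertices of $\Gamma(X)$ have fewer than $p|T|/2$ neighbours in $T$.*

The number of such vertices is binomial with mean at most $e^{-ph/16}\mu(|X|)\le D^{-\eta/64}\mu(|X|)$. So a fixed pair fails with probability at most $e^{-D^{18}/\lambda}$. There are at most $e^{4D^2/\lambda}$ pairs, and (P3) follows.

Now fix a graph satisfying (7) and (P1)–(P3), a strategy of Maker, and a test $(\sigma,Q,Z')$.

*A short list of dangerous continuations.* Suppose that $|X_i|$ reaches $\ell+1$. Let $X$ and $Y$ consist of the first $\ell$ vertices of $X_i$ and $Y_i$, respectively. By (P1), $X$ is biased for at most $\lambda n/D^{10}\le\lambda ND^{-1/3}$ colours. Set those colours aside.

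For any other such colour, consider the sets $T\subseteq\Gamma(Y)\setminus X$ for which $X\cup T$ fails the test. Each has size greater than $h$ and at most $t$. By a fixed rule, choose a maximal family $\mathcal T_i$ of these sets with pairwise intersections of size at most $h$.

We have $|\mathcal T_i|<r$. Otherwise $r$ of its members would give
$$\Big|Q\cap\bigcup_j\Gamma(X\cup T_j)\Big|\le|\Gamma(X)\cap Z'|+r\nu/4<r\nu/2,$$
contrary to (P2), which applies by (8).

If the final set $X_i$ fails the test, then $T^*=X_i\setminus X$ lies in $\Gamma(Y)$, because the colouring is proper. By maximality,
$$|T^*\cap T|>h\quad\text{for some }T\in\mathcal T_i.\tag{11}$$

*Random answers destroy these continuations.* Let $w=\lfloor h/2\rfloor$. The *trials* of colour $i$ are Breaker's answers to vertices number $\ell+1,\dots,\ell+w$ of $X_i$. The family $\mathcal T_i$ is determined before the first trial. During the trials, $\mu(|X_i|)\ge D^{19}/\lambda$.

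For $T\in\mathcal T_i$, let $T'=(T\cap\Gamma(Y_i))\setminus X_i$. This set only shrinks as play continues. A trial is *poor for $T$* if, just before it, $|T'|\ge h/2$, and Breaker chooses a vertex with fewer than $p|T'|/2$ neighbours in $T'$. He chooses uniformly among at least $\mu(|X_i|)/200$ vertices of $\Gamma(X_i)$. By (P3), conditional on any history, the trial is poor for $T$ with probability at most
$$\pi:=1400D^{-\eta/64}.$$

Suppose that the final set $X_i$ fails the test. Then all $w$ trials took place. If at most $w/2$ of them were poor for $T$, then after the last one
$$|T'|\le\max\big(h/2,\ te^{-pw/4}\big)=h/2.$$
This gives $|T^*\cap T|\le w+h/2\le h$. So by (11), colour $i$ must be *unlucky*, meaning that more than $w/2$ of its trials were poor for a single $T\in\mathcal T_i$.

Let $f=\lceil\lambda ND^{-1/3}\rceil$. To bound the probability that $f$ colours are unlucky, specify the colours, and for each of them specify the index of $T$ in $\mathcal T_i$ and the indices of the poor trials. The conditional probability bounds multiply, however Maker interleaves the colours. Since $k/f\le D^3$, the probability is at most
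$$\binom kf\big(r2^w\pi^{w/2}\big)^f\le\big(eD^{23}(4\pi)^{w/2}\big)^f\le e^{-f/\lambda}\le\exp(-ND^{-1/3}).$$
Here we used $(4\pi)^{w/2}=\exp(-\Omega(\log^2D/\lambda))$ and $\lambda=O(1)$.

Each block supports at most $\exp(O(ND^{-1/2}\log D))$ tests. There are at most $D^4$ blocks, and $N\ge n/D^3$. Hence, with probability $1-o(1)$, every test has fewer than $f$ unlucky colours. Adding the colours set aside proves Lemma 9, and with it Theorem 2(b). ∎

Theorem 2 determines $\chi_g(B_{n,p})$ up to a constant factor, as conjectured. We do not determine its leading constant.
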